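\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{{\rm op}}
\newcommand{\FR}{{\rm FR}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\title{Tensor-normal maximum likelihood estimation\\ down to the existence threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
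\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ independent Gaussian tensors of dimensions
$d_1\geq\cdots\geq d_k$ have an unknown Kronecker product covariance, and let
$D=\prod_ad_a$. \citet{he} bounded the error of the maximum likelihood
estimator when $nD\geq Ck^2d_1^2$ for a large constant $C$. They left open the
dependence on $k$ and the convergence of the flip-flop algorithm. We show that
\[
 nD\geq(1+\eps)(d_1^2+d_2^2)
\]
suffices, for any $\eps>0$ and any $k$. With high probability the estimator then
exists uniquely, and the precision matrix and each of its unit-determinant
factors satisfy
\[
 d_\FR(\widehat\Theta,\Theta)\lesssim\Bigl(\frac1n\sum_ad_a^2\Bigr)^{1/2},
 \qquad
 d_\op(\widehat\Theta_a^\circ,\Theta_a^\circ)\lesssim\frac{d_a}{\sqrt{nD}},
\]
with constants depending only on $\eps$. Our Fisher--Rao and Thompson rates are
minimax optimal for every factor and for the full matrix, and flip-flop
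converges linearly. The leading constant of the threshold is sharp: if
$nD<d_1^2+d_2^2-4$, no data set has a unique maximizer. In particular, three
samples suffice for square matrices.
\end{abstract}

\section{Introduction}
We observe independent tensors
\begin{equation}
 x_i\sim N(0,\Sigma_1\otimes\cdots\otimes\Sigma_k),\qquad i=1,\ldots,n,
 \label{eq:model}
\end{equation}
where $k\geq2$, $\Sigma_a$ is positive definite of size $d_a$, and
$d_1\geq\cdots\geq d_k\geq2$. Let $D=\prod_ad_a$. The sample sizes for which the
maximum likelihood estimator (MLE) almost surely exists are known exactly
\citep{drton,dm,dmw}, but those algebraic results do not bound its error. The
known condition-number-free error bounds require more samples. We close this gap
up to a factor $1+\eps$.

The closest earlier result is due to \citet{he}, who lowered the threshold
$nD\gtrsim k^2d_1^3$ of \citet{franks} to $nD\gtrsim k^2d_1^2$. Their
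Fisher--Rao rates are within $\sqrt k$ of optimal for the full matrix and the
largest factor, and their rates for the other factors are governed by $d_1$. For
$k=2$, \citet[Theorem 1.11]{franks} treat both factors, with logarithmic losses
in the threshold and the rates. All these results are perturbative: they need
enough samples to make the MLE close to the truth. Theorem~\ref{thm:main}
assumes only $nD\geq(1+\eps)(d_1^2+d_2^2)$ and gives every factor its optimal
rate, with constants free of $k$.

The proof views the data as $m=nD/(d_1d_2)$ matrix slices of size
$d_1\times d_2$. When $m$ is large, we eliminate the largest mode exactly and
perturb in the others. When $m$ is bounded there is no small parameter. Our main
new step is an explicit solution of the likelihood equations for the
free-probability model of the slices. It is a series of Wick polynomials that
converges geometrically whenever $m>d_1/d_2+d_2/d_1$. A truncation of the series
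nearly solves the finite equations, and an expansion estimate corrects it to an
exact solution. To pass from Hessian bounds to rates we use the constrained
optimizer and equivariant Lipschitz extension introduced by \citet{he}.

Section 2 contains the statements. Section 3 treats many slices and Sections 4
and 5 treat boundedly many. Sections 6 and 7 give the Hessian and localization
lemmas, Section 8 completes the proof, and Section 9 establishes optimality.

\section{Model, geometry and main result}
\subsection{Likelihood and unit-determinant factors}
Let $\cP$ be the set of Kronecker products of positive-definite matrices of
sizes $d_1,\ldots,d_k$. Each precision matrix in $\cP$ has a unique expression
$\Theta=e^h\bigotimes_a\Theta_a^\circ$ with $\det\Theta_a^\circ=1$. The canonical
factors of the earlier papers are $e^{h/k}\Theta_a^\circ$. Put
\[
 M=nD,\qquad m=\frac M{d_1d_2},\qquad S=\sum_ad_a,\qquad p=\sum_ad_a^2 .
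\]
We stack the data into $x\in\R^M$ and let operators on $\R^D$ act on each
observation. The MLE $\widehat\Theta=e^{\widehat h}\bigotimes_a\widehat\Theta_a^\circ$
minimizes
\[
 f_x(\Theta)=M^{-1}\ip x{\Theta x}-D^{-1}\log\det\Theta,\qquad\Theta\in\cP .
\]

\subsection{Affine-invariant coordinates}
The Fisher--Rao and Thompson distances are
\[
 d_\FR(A,B)=2^{-1/2}\norm{\log(A^{-1/2}BA^{-1/2})}_F,\qquad
 d_\op(A,B)=\norm{\log(A^{-1/2}BA^{-1/2})}_\op .
\]
Let $\mathfrak g$ consist of the tuples $Z=(Z_0,Z_1,\ldots,Z_k)$ with $Z_0\in\R$
and $Z_a$ a traceless $d_a\times d_a$ matrix. Writing $Z_a^{(a)}$ for the action
of $Z_a$ on mode $a$, set
\[
 \norm Z^2=Z_0^2+\sum_a\norm{Z_a}_F^2,\qquad
 K_Z=Z_0I+\sum_a\sqrt{d_a}\,Z_a^{(a)} .
\]
Then
\begin{equation}
 \norm{K_Z}_F^2=D\norm Z^2,\qquad\norm{K_Z}_\op\leq(1+S)^{1/2}\norm Z .
 \label{eq:K}
\end{equation}
A tangent is an element $H\in\mathfrak g$ with symmetric components. The geodesic
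$s\mapsto\Theta^{1/2}e^{sK_H}\Theta^{1/2}$ has speed $\norm H$ for the distance
$d=(2/D)^{1/2}d_\FR$, and
\[
 \operatorname{Hess}f_x(\Theta)[H,H]=M^{-1}\norm{K_H\Theta^{1/2}x}^2 .
\]
Thus $f_x$ is geodesically convex \citep{wiesel}. The Thompson ball
$\cC_R=\{\Theta\in\cP:\norm{\log\Theta}_\op\leq R\}$ is compact and geodesically
convex \citep[Section 4]{he}.

\subsection{Main theorem}
\begin{theorem}[Optimal rates down to the existence threshold]\label{thm:main}
For every $\eps>0$ there are $C,c>0$, depending only on $\eps$, with the following
property. Let the data follow \eqref{eq:model} with precision $\Theta$, and
suppose that
\begin{equation}
 M=nD\geq(1+\eps)(d_1^2+d_2^2). \label{eq:threshold}
\end{equation}
There is an event $\cA$ of probability at least $1-Ce^{-cM/S}$ on which the MLE
exists uniquely and $d_\op(\widehat\Theta,\Theta)\leq C$. For every $t\geq1$ and
every mode $a$, each of the following inequalities fails on $\cA$ with
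probability at most $e^{-t^2}$:
\begin{align}
 d_\FR(\widehat\Theta,\Theta)&\leq C\frac{\sqrt p+t}{\sqrt n},&
 d_\op(\widehat\Theta,\Theta)&\leq C\frac{S+t\sqrt S}{\sqrt M},
 \label{eq:full}\\
 d_\FR(\widehat\Theta_a^\circ,\Theta_a^\circ)&\leq C\frac{\sqrt{d_a}\,(d_a+t)}{\sqrt M},&
 d_\op(\widehat\Theta_a^\circ,\Theta_a^\circ)&\leq C\frac{d_a+t\sqrt{d_a}}{\sqrt M},
 \label{eq:factor}\\
 |\widehat h-h|&\leq C\Bigl(\frac pM+\frac t{\sqrt M}\Bigr).&&
 \label{eq:scale}
\end{align}
\end{theorem}

Since $m\geq2^{k-2}$ and $d_2^2\leq M/m$, we have under \eqref{eq:threshold}
\begin{equation}
 \sum_{a\geq2}\frac{d_a}{\sqrt M}\leq\frac{1+\log_2m}{\sqrt m},\qquad
 p\leq S^2\leq CM . \label{eq:sizes}
\end{equation}
In particular $\Prob(\cA^c)\leq Ce^{-c\sqrt M}$. Replacing $t$ by $t\sqrt{d_1}$
and using $p\leq kd_1^2$ and $S\leq kd_1$ recovers Theorem 1 of \citet{he},
without the terms of its failure probability that are polynomial in $M$. For
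equal dimensions $d_a\geq3$, condition \eqref{eq:threshold} holds with $\eps=1/2$
when $k=2$ and $n=3$, and when $k\geq3$ and $n=1$.

By flip-flop we mean the following iteration. Start from $I_D$. At each step,
maximize the likelihood over one factor, choosing the mode that gives the largest
gain.

\begin{corollary}[Flip-flop convergence]\label{cor:ff}
The event $\cA$ can be chosen so that on it, for $0<\delta<1$, the flip-flop
iterates are within $d$-distance $\delta$ of $\widehat\Theta$ after
$Ck[S\{1+\log\operatorname{cond}(\Theta)\}+\log(1/\delta)]$ steps. Here
$\operatorname{cond}$ is the condition number.
\end{corollary}

\subsection{Reduction to two regimes}\label{sec:reduction}
The MLE, its factors and the flip-flop steps are equivariant under product
congruences, and the distances are invariant. We therefore whiten the data, so
that $\Theta=I$ and $x$ is standard Gaussian.

Suppose that the theorem or the corollary is false for some $\eps$. For each $j$
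choose $(n,d_1,\ldots,d_k)$ for which they fail with $C=j$ and $c=1/j$. Then
$M\to\infty$, since $\cA=\emptyset$ is admissible when $M\leq j\log j$. A
subsequence lies in one of two regimes:
\begin{itemize}
\item[(A)] $m\to\infty$;
\item[(B)] $m\geq3$ is constant, $d_2\leq d_1\leq md_2$, $d_1\to\infty$ and
$d_1/d_2$ converges.
\end{itemize}
It is thus enough to prove both statements for all late terms of such a sequence,
with constants that may depend on the sequence. In Sections 3--8 constants are
understood in this way, and ``with high probability'' means with probability
tending to one.

\section{A Gram bound for many slices}
\begin{lemma}[Gram bound]\label{lem:gram}
In regime {\rm(A)}, with high probability,
$c\norm Z^2\leq M^{-1}\norm{K_Zx}^2\leq C\norm Z^2$ for all $Z\in\mathfrak g$.
\end{lemma}
\begin{proof}
Put $N=M/d_1=md_2$ and $\gamma=d_1/N\leq1/(1+\eps)$. Lemma 1 of \citet{he} gives
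the asserted inequality when $M\geq Ck^2d_1^2$, outside an event of probability at
most $Cke^{-cM/(kd_1)}+k^2(Ckd_1/\sqrt M)^c$. As $k\leq2+\log_2m$, this settles the
case $\gamma\leq m^{-1/2}$. Assume $\gamma>m^{-1/2}$.

Let $X$ be the $d_1\times N$ flattening of $x$. With high probability,
\begin{equation}
 cI\preceq XX^T/N\preceq CI . \label{eq:wishart}
\end{equation}
The projection $E$ onto the row space of $X$ is uniformly distributed among
projections of rank $d_1$. The flattening of $K_Zx$ is $GX+XA$, where
\[
 G=Z_0I+\sqrt{d_1}Z_1,\qquad A=\sum_{a\geq2}\sqrt{d_a}\,(Z_a^T)^{(a)},\qquad
 \norm A_F^2=N\sum_{a\geq2}\norm{Z_a}_F^2 .
\]
We claim that with high probability, uniformly in $Z$,
\begin{equation}
 \norm{EA}_F^2=\{\gamma+o(\gamma)\}\norm A_F^2,\qquad
 \norm{EAE}_F^2=\{\gamma^2+o(\gamma)\}\norm A_F^2 . \label{eq:claim}
\end{equation}
Given this, \eqref{eq:wishart} yields
\[
 \norm{GX+XA}_F^2\geq\norm{XEA(I-E)}_F^2\geq cM\sum_{a\geq2}\norm{Z_a}_F^2,\qquad
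 \norm{XA}_F^2\leq CM\sum_{a\geq2}\norm{Z_a}_F^2 .
\]
Also $\norm{GX}_F^2\asymp M(Z_0^2+\norm{Z_1}_F^2)$, and the lemma follows from the
triangle inequality.

The relations \eqref{eq:claim} hold in expectation. For the second, invariance gives
$\E(E_{ij}E_{rs})=\alpha\delta_{ij}\delta_{rs}+\beta(\delta_{ir}\delta_{js}+\delta_{is}\delta_{jr})$
with $0\leq\beta\leq\gamma/(N-1)$ and $\alpha=\gamma^2-2\beta/N$, and $A$ is
traceless. We control the fluctuations by a dyadic argument in the manner of
\citet{bilu}. Let $T(A,B)$ be either $N^{-1}\tr(EAB^T)$ or $N^{-1}\tr(EAEB^T)$,
minus its mean.

An atom of class $(a,j)$, where $a\geq2$ and $1\leq2^j\leq d_a$, is an operator
$V^{(a)}$ on $\R^N$ with $\norm V_\op\leq1$ and $\operatorname{rank}V\leq2^j$. Its
weight is $2^j/d_a$. Consider two atoms $A,B$ whose weights, in either order, are
$u\leq v$. One of them has rank at most $uN$. Hence $|T(A,B)|\leq2u$, and $T(A,B)$
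is a $4(u/N)^{1/2}$-Lipschitz function of $U\in SO(N)$ in Frobenius norm, where
$E=UE_0U^T$. Concentration of Haar measure \citep[Theorem 5.17]{meckes} gives
\[
 \Prob\{|T(A,B)|>m^{-3/4}\sqrt{uv}\}\leq2\exp(-cm^{1/2}vd_2^2).
\]
Factoring $V$ as a product of two contractions through $\R^{2^j}$ shows that each
of the two classes has a $1/10$-net in operator norm of size $\exp(Cvd_2^2)$. The
difference between an atom and its net point is one tenth of a sum of two atoms of
the same class. So the supremum of $|T|$ over the two classes is at most twice its
maximum over the nets. There are at most $(kd_2)^2$ pairs of classes, and
$v\geq1/d_2$. A union bound shows that, with high probability, all atoms satisfy
\begin{equation}
 |T(A,B)|\leq2\sqrt{uv}\,\min\{m^{-3/4},(u/v)^{1/2}\}. \label{eq:atoms}
\end{equation}

Return to the matrix $A$ in \eqref{eq:claim}. Group the ordered singular values of
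each $Z_a$ by indices in $[2^j,2^{j+1})$. This writes $A=\sum_{a,j}c_{aj}A_{aj}$
with atoms $A_{aj}$ of class $(a,j)$, where $c_{aj}/\sqrt{d_a}$ is the $2^j$th
singular value. Hence $\sum c_{aj}^22^j/d_a\leq2\norm A_F^2/N$. The matrix of minima
in \eqref{eq:atoms}, indexed by classes, has row sums at most
$Ckm^{-3/4}\log m=o(\gamma)$. The Schur test gives
$|T(A,A)|\leq o(\gamma)\norm A_F^2/N$, which proves \eqref{eq:claim}.
\end{proof}

\section{Explicit scaling of the free model}\label{sec:free}
This section and the next concern regime (B). Put
\[
 \sigma=(d_1/d_2)^{1/2},\qquad\kappa=m-\sigma^2-\sigma^{-2},
\]
and define $q>1$ by $q+q^{-1}=m$. Condition \eqref{eq:threshold} reads
$m\geq(1+\eps)(\sigma^2+\sigma^{-2})$. It implies $\kappa\geq2\eps$ and
$q\geq(1+\eps)\sigma^2$.

\subsection{Planar tensors}
We regard tensors over $\R^m$ as functions of words in $\{1,\ldots,m\}$, with the
$\ell^2$ norm. The reversal of a word $w$ is $\bar w$, and for a tuple of operators
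$y_w=y_{w_1}y_{w_2}\cdots$. A contraction of a tensor $f$ is a tensor
$uv\mapsto\sum_lf(ullv)$, with $|u|$ fixed. A pairing of the positions defines the
tensor $\prod_{\{i,j\}}\delta_{w_iw_j}$. A tensor is \emph{planar} if it lies in the
span of the noncrossing pairings, so planar tensors of odd order vanish.
Contractions preserve planarity. Every noncrossing pairing contains an adjacent
pair, and therefore
\begin{equation}
 \text{a planar tensor of positive order whose contractions all vanish is zero.}
 \label{eq:unique}
\end{equation}
For $a\in\{1,2\}$ let $s_{a,j}=\sigma$ if $a+j$ is odd and $s_{a,j}=\sigma^{-1}$
otherwise. For $z\in\R^m$ let $z(w)=z_{w_1}-z_{w_2}+z_{w_3}-\cdots$.

\begin{lemma}[Planar moments]\label{lem:omega}
For $a\in\{1,2\}$ there is a unique function $\omega_a$ on words that is planar in
each order and satisfies
\begin{equation}
 \omega_a(\emptyset)=1,\qquad\sum_l\omega_a(ullv)=s_{a,|u|}\,\omega_a(uv).
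 \label{eq:omega}
\end{equation}
Writing $\omega_{a,r}$ for its part of order $2r$, the following hold.
\begin{itemize}
\item[\rm(i)] $\omega_a(w)=\ip\Omega{y_w\Omega}$ for bounded symmetric operators
$y_l$ on a real Hilbert space $\bigoplus_{j\geq0}\cV_j$, where $\cV_0=\R\Omega$,
$y_l\cV_j\subset\cV_{j-1}\oplus\cV_{j+1}$ and $\sum_ly_l^2=s_{a,j}I$ on $\cV_j$.
\item[\rm(ii)] $\norm{\omega_{a,r}}\leq\vartheta^r$, where $\vartheta<1$ depends only
on $\eps$.
\item[\rm(iii)] If $\sum_lz_l=0$, then
$\sum_{|w|=2r}z(w)^2\omega_a(\bar ww)\geq\beta_r\norm z^2$, where $\beta_r\to\infty$
depends only on $m$ and $\eps$.
\end{itemize}
\end{lemma}
For $\sigma=1$ these are the moments of the free sphere of \citet{banica}. The
spaces $\cV_j$ come from the recursion of \citet{wenzl}.
\begin{proof}
Uniqueness follows from \eqref{eq:unique}. Starting from $\cV_{-1}=0$ and
$\cV_0=\R\Omega$, we construct spaces $\cV_j$ of dimension $\nu_j$ and maps
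$v_l:\cV_{j-1}\to\cV_j$ such that, for $j\geq1$,
\[
 \sum_lv_lv_l^T=I\ \text{ on }\cV_j,\qquad
 \sum_lv_l^Tv_l=(\nu_j/\nu_{j-1})I\ \text{ on }\cV_{j-1}.
\]
Given these, $\iota\zeta=\sum_le_l\otimes v_l\zeta$ is a multiple of an isometry from
$\cV_{j-1}$ into $\R^m\otimes\cV_j$. Let $\cV_{j+1}$ be the orthogonal complement of
its range. For $\zeta\in\cV_j$, let $v_l\zeta$ be the projection of $e_l\otimes\zeta$
onto $\cV_{j+1}$. Then $\nu_{j+1}=m\nu_j-\nu_{j-1}$, $\sum_lv_lv_l=0$ and
\begin{equation}
 v_i^Tv_l=\delta_{il}I-(\nu_{j-1}/\nu_j)\,v_iv_l^T\quad\text{on }\cV_j .
 \label{eq:wenzl}
\end{equation}
The two identities follow at level $j+1$. By induction $q\leq\nu_{j+1}/\nu_j\leq m$.

Let $\pi_j=s_{a,j}\nu_j$, so that $\pi_{j+1}\geq(1+\eps)\pi_j$. Define $c_{-1}=0$ and
$c_j=\pi_j-c_{j-1}$. Induction gives $\eps\pi_j/(1+\eps)\leq c_j\leq\pi_j$. On $\cV_j$
put
\[
 y_l=(c_j/\nu_{j+1})^{1/2}v_l+(c_{j-1}/\nu_j)^{1/2}v_l^T .
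\]
Then $\sum_ly_l^2=(c_j+c_{j-1})/\nu_j=s_{a,j}$ on $\cV_j$, so the function in (i)
satisfies \eqref{eq:omega}. It is planar: using \eqref{eq:wenzl} to move each
transposed factor to the right keeps the order of the indices and only pairs
adjacent ones.

Let $\varrho_j$ be the projection onto $\cV_j$ divided by $\nu_j$. The same relations
give
$\sum_ly_l\varrho_jy_l=s_{a,j}(c_j\varrho_{j+1}+c_{j-1}\varrho_{j-1})/\pi_j$. Since
$s_{a,j}s_{a,j+1}=1$,
\begin{equation}
 \sum_{|w|=2r}y_w\varrho_0y_w^T=\sum_j\Prob(\chi_{2r}=j)\,\varrho_j ,
 \label{eq:walk}
\end{equation}
where $\chi$ is the random walk on $\{0,1,\ldots\}$, started at $0$, with conductance
$c_j$ between $j$ and $j+1$. A finite set with largest element $j$ has $\pi$-mass at
most $(1+\eps)\pi_j/\eps$ and boundary conductance at least $c_j$. The isoperimetric
constant is thus at least $\phi=\eps^2/(1+\eps)^2$. Cheeger's inequality
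\citep[Section 6.2]{lyons} gives, with $\vartheta=(1-\phi^2)^{1/2}$ and $j$ even,
\begin{equation}
 \Prob(\chi_{2r}=j)\leq(\pi_j/\pi_0)^{1/2}\vartheta^{2r}\leq m^{j/2}\vartheta^{2r}.
 \label{eq:escape}
\end{equation}
By \eqref{eq:walk}, $\norm{\omega_{a,r}}^2=\Prob(\chi_{2r}=0)$, which proves (ii).

For (iii), put $Q_0=0$ and let $Q_{j+1}$ be the restriction of
$\operatorname{diag}(z)\otimes I-I\otimes Q_j$ to $\cV_{j+1}$. Inductively
$Q_jv_l=v_l(z_l-Q_{j-1})$. The unrestricted operator therefore sends $\iota\zeta$ to
$\iota Q_{j-1}\zeta$, preserves $\cV_{j+1}$, and is equivalent to
$Q_{j+1}\oplus Q_{j-1}$. Hence $V_j=\tr Q_j^2$ satisfies
$V_{j+1}+V_{j-1}=mV_j+\norm z^2\nu_j$, and
\[
 V_{j+1}\nu_j-V_j\nu_{j+1}=V_j\nu_{j-1}-V_{j-1}\nu_j+\norm z^2\nu_j^2
 \geq\norm z^2\nu_j^2
\]
by induction. It follows that $V_j/\nu_j\geq j\norm z^2/m$. The operator
$Q=\bigoplus_jQ_j$ obeys $Qy_l=y_l(z_l-Q)$, so $Qy_w\Omega=z(w)y_w\Omega$. By
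\eqref{eq:walk}, the sum in (iii) is at least $\norm z^2\,\E\chi_{2r}/m$. Finally
$\E\chi_{2r}\to\infty$, uniformly in $\sigma$, by \eqref{eq:escape}.
\end{proof}

By \eqref{eq:omega}, the inner product of $\omega_a$ with a noncrossing pairing is the
product of $s_{a,i-1}$ over its pairs $\{i<j\}$. A cyclic shift by one position
changes the parity of $i$ in every pair except the one that wraps around, where $i$
stays odd. Consequently
\begin{equation}
 \omega_2(lw)=\sigma^{-2}\omega_1(wl),\qquad\omega_2(wl)=\sigma^{-2}\omega_1(lw).
 \label{eq:rotation}
\end{equation}

\subsection{The scaling series}
Let $B_{ij}=(d_1d_2)^{-1/4}(e_ie_{d_1+j}^T+e_{d_1+j}e_i^T)$ for $i\leq d_1$ and
$j\leq d_2$. Let $\Pi_1,\Pi_2$ be the projections onto the two summands of
$\R^{d_1}\oplus\R^{d_2}$, with indices read modulo two, and put
$\Gamma=\sum_{ij}B_{ij}^2=\sigma^{-1}\Pi_1+\sigma\Pi_2$. Take creation operators
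$\ell_{lij}$ of orthonormal vectors on a full Fock space. The free model of the slices
is
\[
 \xi_l=L_l+L_l^*,\qquad L_l=\sum_{ij}B_{ij}\otimes\ell_{lij},\qquad l=1,\ldots,m .
\]
We have $L_l^*L_j=\delta_{lj}\Gamma$ and $\Pi_aL_l=L_l\Pi_{a+1}$. Let $\cF$ be the
algebra generated by the $\Pi_a$ and $\xi_l$. The normalized matrix trace tensored
with the vacuum state is a faithful trace $\tau$ on the norm closure of $\cF$. Put
$\tau_a(F)=\tau(\Pi_aF)/\tau(\Pi_a)$.

The Wick polynomial of a word $w$ of length $r$ is
\[
 W(w)=\sum_{i=0}^rL_{w_1}\cdots L_{w_i}L_{w_{i+1}}^*\cdots L_{w_r}^* .
\]
Thus $W(\emptyset)=1$, $W(l)=\xi_l$, $W(w)^*=W(\bar w)$ and
\begin{equation}
 \xi_lW(jw)=W(ljw)+\delta_{lj}\Gamma W(w),\qquad
 W(wj)\xi_l=W(wjl)+\delta_{jl}W(w)\Gamma . \label{eq:wick}
\end{equation}
The elements $\Pi_aW(w)$ are orthogonal in $L^2(\tau)$ with norms of order one, and
those of even length are orthonormal for $\tau_a$. They form a basis of $\cF$, and so
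do the monomials $\Pi_a\xi_w$.

Write $W(f)=\sum_wf(w)W(w)$. The row of all $L_u$ with $u$ of a given length has norm
at most $\sigma^{1/2}$. This gives the Haagerup-type inequality \citep[cf.][]{bozejko}
\begin{equation}
 \norm{W(f)}_\op\leq\sigma(r+1)\norm f\qquad\text{for $f$ of order $r$.}
 \label{eq:haagerup}
\end{equation}
Call $F\in\cF$ planar if its coefficient tensors are planar. By \eqref{eq:wick} the
two bases give the same notion, since passing between them uses only contractions.
Planar elements form an algebra that is closed under $F\mapsto\sum_l\xi_lF\xi_l$.

\begin{proposition}[Explicit scaling]\label{prop:free}
The series
\[
 P=P_1+P_2,\qquad P_a=\sum_{r\geq0}(-1)^r\,\Pi_aW(\omega_{a,r}),
\]
converge geometrically in operator norm, and
\begin{equation}
 cI\preceq P\preceq CI,\qquad P\sum_l\xi_lP\xi_l=\kappa\Gamma . \label{eq:scaling}
\end{equation}
The operators $\eta_l=\kappa^{-1/2}P^{1/2}\xi_lP^{1/2}$ satisfy
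$\tau_1(\eta_w)=\omega_2(w)$ for every word $w$.
\end{proposition}
The series was suggested by the link between operator scaling and matrix-valued
semicircular elements; see \citet{mai}.
\begin{proof}
Convergence and the bound $\norm P_\op\leq C$ follow from Lemma~\ref{lem:omega}(ii)
and \eqref{eq:haagerup}. Denote the truncations to $r\leq J$ by $P_a^{[J]}$ and
$P^{[J]}$. They are self-adjoint because $\omega_a(\bar w)=\omega_a(w)$.

\medskip\noindent\emph{Positivity.}
On $\bigoplus_j\cV_j\otimes\operatorname{ran}\Pi_{a+j}$ we have
$\sum_ly_l^2\otimes\Gamma=I$. There $\sum_ly_l\otimes L_l$ is an isometry, so
$\Xi=\sum_ly_l\otimes\xi_l$ has norm at most $2$. By \eqref{eq:wick}, the operators
$U_r=\sum_{|w|=r}y_w\otimes W(w)$ obey the Chebyshev recursion
$\Xi U_r=U_{r+1}+U_{r-1}$. Hence, for $0<z<1$,
\[
 \sum_r(-z^2)^rU_{2r}=(1-z^2)\{(1-z^2)^2+z^2\Xi^2\}^{-1}\succeq0 .
\]
Compress to $\Omega\otimes\operatorname{ran}\Pi_a$ and let $z\uparrow1$ to obtain
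$P_a\succeq0$.

\medskip\noindent\emph{The product is scalar.}
Put $F\odot G=\sum_bF\Pi_b\otimes\Pi_bG$, and define a linear map
$\Delta:\cF\to\cF\otimes\cF$ by $\Delta(\Pi_a\xi_w)=\sum_{w=uv}\Pi_a\xi_u\odot\xi_v$.
With $\cF$ multiplying the first tensor factor from the left and the second from the
right,
\begin{equation}
 \Delta(F\xi_lG)=\Delta(F)\,\xi_lG+F\xi_l\,\Delta(G). \label{eq:leibniz}
\end{equation}
We claim that
\[
 \Delta W(w)=\sum_{w=uv}W(u)\odot W(v)+\sum_{w=ullv}W(u)\Gamma\odot W(v).
\]
This is clear for $|w|\leq1$. By \eqref{eq:wick} and \eqref{eq:leibniz},
\[
 \Delta W(ljw)=1\odot\xi_lW(jw)+\xi_l\Delta W(jw)-\delta_{lj}\Gamma\Delta W(w).
\]
Expand with \eqref{eq:wick}. The first term gives the summands with $u=\emptyset$. By
induction, the second gives the other summands plus $\delta_{lj}\Gamma\Delta W(w)$.
This proves the claim, which in coefficients reads
\begin{equation}
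 \Delta\{\Pi_aW(f)\}=\sum_{u,v}\Bigl\{f(uv)+s_{a,|u|}^{-1}\sum_lf(ullv)\Bigr\}\,
 \Pi_aW(u)\odot W(v). \label{eq:delta}
\end{equation}
For $P_a^{[J]}$, relation \eqref{eq:omega} cancels all terms except those with
$|uv|=2J$. So $\Delta P_a^{[J]}$ has norm at most $C(2J+1)^{1/2}\vartheta^J$ in
$L^2(\tau\otimes\tau)$. By \eqref{eq:leibniz}, the planar elements
$T^{[J]}=P_1^{[J]}\sum_l\xi_lP_2^{[J]}\xi_l$ satisfy
$\Delta T^{[J]}-T^{[J]}\odot1\to0$ in that space.

Let $f$ be the Wick coefficients of $T=\lim_JT^{[J]}$. They are planar, and passing to
the limit in \eqref{eq:delta} gives
\[
 f(uv)+s_{1,|u|}^{-1}\sum_lf(ullv)=f(u)\,1\{v=\emptyset\}.
\]
The case $u=v=\emptyset$ shows that the part of order two has zero contraction. In
higher orders each contraction is a multiple of the preceding part. By
\eqref{eq:unique} and induction, $f$ vanishes on nonempty words. Hence
$T=\tau_1(T)\Pi_1$.

\medskip\noindent\emph{The scalar.}
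Put $\alpha_r=\norm{\omega_{1,r}}^2$ and $g_r(lwj)=\delta_{lj}\omega_{2,r}(w)$. From
\eqref{eq:omega} and \eqref{eq:rotation} we get
$\sum_l\omega_1(lwl)=\sigma\omega_2(w)$ and
$\sum_l\omega_2(lwl)=\sigma^{-1}\omega_1(w)$, and
$\norm{\omega_{2,r}}^2=\sigma^{-4}\alpha_r$ for $r\geq1$. By \eqref{eq:wick},
\[
 \sum_l\xi_l\Pi_2W(\omega_{2,r})\xi_l=
 \begin{cases}
 \Pi_1\{W(g_0)+m\sigma^{-1}\},&r=0,\\
 \Pi_1\{W(g_r)+2\sigma^{-3}W(\omega_{1,r})+\sigma^{-3}W(\omega_{1,r-1})\},&r\geq1.
 \end{cases}
\]
Multiply by $(-1)^rP_1$, apply $\tau_1$, and use
$\ip{\omega_{1,r+1}}{g_r}=\sigma\norm{\omega_{2,r}}^2$. The sum telescopes:
\[
 \tau_1(T)=m\sigma^{-1}-\sigma+\sigma^{-3}\sum_{r\geq1}(\alpha_r-\alpha_{r-1})
 =\kappa\sigma^{-1}.
\]
Exchanging the two blocks replaces $\sigma$ by $\sigma^{-1}$. This proves the identity
in \eqref{eq:scaling}. Since $\kappa\geq2\eps$, the identity also bounds $P^{-1}$.

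\medskip\noindent\emph{Moments.}
By traciality, $\tau_1(\eta_w)=\kappa^{-|w|/2}\tau_1(P\xi_{w_1}P\xi_{w_2}\cdots)$. This
tensor is planar. Indeed, the moments of $\xi$ are planar by \eqref{eq:wick}, $P$ is a
limit of planar elements, and summing a block of indices against a noncrossing pairing
is an iterated contraction. Since $\sum_l\eta_l^2=\Gamma$, the tensor satisfies
\eqref{eq:omega} with $a=2$, and so equals $\omega_2$.
\end{proof}

\section{Balancing a bounded number of slices}
Regard $x$ as $m$ standard Gaussian $d_1\times d_2$ matrices, and let
$X_1,\ldots,X_m$ be these matrices divided by $(d_1d_2)^{1/4}$. We identify a tuple
$Y=(Y_l)$ with an element of $\R^{d_1}\otimes\R^{d_2}\otimes\R^m$ and write
$Y_w=Y_{w_1}Y_{w_2}^TY_{w_3}\cdots$. The tuple is \emph{$\delta$-balanced} if
\[
 \Bigl\lVert\sum_lY_lY_l^T-\sigma^{-1}I\Bigr\rVert_\op\leq\delta,\qquad
 \Bigl\lVert\sum_lY_l^TY_l-\sigma I\Bigr\rVert_\op\leq\delta ,
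\]
and \emph{balanced} if $\delta=0$. Up to normalization, balance expresses the
likelihood equations of the first two modes.

\subsection{Expansion}
Call $Y$ \emph{expanding} if $\max_l\norm{Y_l}_\op\leq C$ and
\begin{equation}
 \sum_l\norm{\Pi_UY_l\Pi_V}_F^2\geq\frac{c\dim U\dim V}{d_1}
 \quad\text{whenever}\quad\frac{\dim U}{d_1}+\frac{\dim V}{d_2}\geq1 .
 \label{eq:expanding}
\end{equation}
Here $\Pi_U$ and $\Pi_V$ project onto subspaces of $\R^{d_1}$ and $\R^{d_2}$. The
property is preserved, with new constants, by $g_1\otimes g_2\otimes g_3$ when the
$g_b$ and their inverses are bounded. For the first mode this is the inequality
$\norm{\Pi_Ug_1A}_F\geq s_{\min}(g_1)\norm{\Pi_{g_1^TU}A}_F$. The second mode is
symmetric and the third is immediate. The next lemma is a metric version of the
dimension count behind the algebraic expanders of \citet{reineke}.

\begin{lemma}[Expansion at the threshold]\label{lem:expand}
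With high probability $X$ is expanding.
\end{lemma}
\begin{proof}
Let $X_l'=(d_1d_2)^{1/4}X_l$. With high probability $\norm{X_l'}_\op\leq3\sqrt{d_1}$
for all $l$; we work on this event. Fix dimensions $r,s\geq1$ with
$r/d_1+s/d_2\geq1$, and put $\nu=mrs\geq d_2$. Then
\[
 r(d_1-r)+s(d_2-s)\leq(\sigma^2+\sigma^{-2})rs\leq\nu/(1+\eps).
\]
The projections of rank $r$ in $\R^d$ have an operator-norm $\delta$-net of size
$(C/\delta)^{r(d-r)}$ \citep{szarek}. So the pairs $(U,V)$ have a net of size
$(C/\delta)^{\nu/(1+\eps)}$. A difference of two projections of rank $r$ has rank at
most $2\min(r,d-r)\leq4r(d-r)/d$. Moving to the net therefore changes
$(\sum_l\norm{\Pi_UX_l'\Pi_V}_F^2)^{1/2}$ by at most $C_1\delta\sqrt\nu$.

At a net point this quantity is the square root of a $\chi^2_\nu$ variable. It is
below $2C_1\delta\sqrt\nu$ with probability at most $(4C_1\delta)^\nu$. For a small
constant $\delta$, the union bound over the net is at most $e^{-\nu}\leq e^{-d_2}$. Sum
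over the at most $d_1d_2$ pairs $(r,s)$.
\end{proof}

Part (ii) of the next lemma is a variant of the condition-number bound of
\citet{kwok}, with expansion in place of a spectral gap.

\begin{lemma}[Consequences of expansion]\label{lem:correct}
Let $Y$ be expanding.
\begin{itemize}
\item[\rm(i)] For symmetric $A$ and $B$,
\[
 \sum_l\norm{AY_l-Y_lB}_F^2\geq c\min_{z\in\R}
 \bigl(\norm{A-zI}_F^2+\norm{B-zI}_F^2\bigr).
\]
\item[\rm(ii)] If $Y$ is $\delta$-balanced with $0<\delta\leq c$, there are symmetric
$A,B$ of operator norm at most $C\delta\log d_1$ such that $(e^{A/2}Y_le^{-B/2})$ is
balanced.
\end{itemize}
\end{lemma}
\begin{proof}
Let $A,B$ have orthonormal eigenvectors $u_i,v_j$ with eigenvalues $a_i,b_j$. Form the
bipartite graph with weights $w_{ij}=\sum_l(u_i^TY_lv_j)^2$. Its weighted degrees are
bounded. Consider a set $I$ of at most half the vertices, containing fractions
$\alpha$ and $\beta$ of the two sides. If $\alpha\geq\beta$, then $\beta\leq1/2$, and by
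\eqref{eq:expanding} the edges leaving $I$ from the first side weigh at least
$cd_2\alpha(1-\beta)\geq c'|I|$. The case $\beta\geq\alpha$ is symmetric. The left side
of (i) is $\sum w_{ij}(a_i-b_j)^2$, so (i) is Cheeger's inequality for this graph.

For (ii), we minimize
\[
 \varphi(A,B)=\sum_l\norm{e^{A/2}Y_le^{-B/2}}_F^2-\sigma^{-1}\tr A+\sigma\tr B ,
\]
which is unchanged by adding a multiple of $(I,I)$. Along a ray,
\[
 \varphi(sA,sB)=\sum_{ij}w_{ij}e^{s(a_i-b_j)}-s(d_1d_2)^{1/2}(\bar a-\bar b),
\]
where bars denote averages. Unless $(A,B)$ is a multiple of $(I,I)$, this convex
function tends to infinity. That is clear if $\bar a<\bar b$. Otherwise let $I_t$ be
the set of vertices with eigenvalue above $t$, with fractions $\alpha_t,\beta_t$. Since
$\int(\alpha_t-\beta_t)\,dt=\bar a-\bar b\geq0$, some nonempty proper $I_t$ has
$\alpha_t\geq\beta_t$. Then \eqref{eq:expanding} supplies an edge with $a_i>t\geq b_j$
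and $w_{ij}>0$. By compactness of the set of directions, $\varphi$ has a minimizer. Its
first-order conditions say that the scaled tuple is balanced.

Shift the minimizer so that $0$ is a median of its $d_1+d_2$ eigenvalues. At each
vertex, the degrees for the weights $w_{ij}$ and $w_{ij}e^{a_i-b_j}$ differ by at most
$\delta$. Summing these differences over $I_t$, with opposite signs on the two sides,
gives
\[
 \sum_{a_i>t\geq b_j}w_{ij}(e^{a_i-b_j}-1)
 +\sum_{b_j>t\geq a_i}w_{ij}(1-e^{a_i-b_j})\leq\delta|I_t| .
\]
For $0<s\leq1$, the edges from $I_t$ to the complement of $I_{t-s}$ therefore weigh at
most $2\delta|I_t|/s$. Let $t\geq0$ and $s=C\delta$ with $C$ large. Then at least half
the boundary weight of $I_t$ ends in $I_{t-s}\setminus I_t$. As the degrees are bounded,
$|I_{t-s}|\geq(1+c)|I_t|$. Hence $I_t$ is empty for $t\geq C'\delta\log d_1$. The
negative eigenvalues are treated in the same way.
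\end{proof}

\subsection{Transfer from the free model}
For $F\in\cF$, let $F(X)$ be obtained by substituting $\sum_{ij}x_{lij}B_{ij}$, the
symmetric dilation of $X_l$, for $\xi_l$. We use Theorem 2.1 of \citet{bbvh} in the
following form. Let $G=A_0+\sum_ig_iA_i$ be self-adjoint of size $N$, with independent
standard Gaussian $g_i$. Let $G_{\rm free}$ have free semicircular variables in place
of the $g_i$. Put $\varsigma^2=\norm{\sum_{i\geq1}A_i^2}_\op$, and let $v^2$ be the
norm of the covariance matrix of the entries of $G$. With probability at least
$1-e^{-t^2}$, every eigenvalue of $G$ is within
\begin{equation}
 C\{(v\varsigma)^{1/2}(\log N)^{3/4}+vt\} \label{eq:bbvh}
\end{equation}
of the spectrum of $G_{\rm free}$. We combine this with the linearization idea of
\citet{ht}.

\begin{lemma}[Polynomials of growing degree]\label{lem:strong}
Let $F\in\cF$ be deterministic and self-adjoint, with degree $J=o(\log d_1)$ and
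monomial coefficients bounded by $d_1^{o(1)}$. With high probability, every eigenvalue
of $F(X)$ is within $d_1^{-1/10}$ of the spectrum of $F$.
\end{lemma}
\begin{proof}
Write $F=\sum_{|w|\leq J}F_w\xi_w$ with $F_w$ in the span of $\Pi_1,\Pi_2$. On the space
with orthonormal basis $\{e_w:|w|\leq J\}$, let $T_le_w=e_{lw}$, or $0$ if $|w|=J$. Put
\[
 \mathcal N=I-\sum_lT_l\otimes\xi_l,\qquad
 \mathcal L_z=\begin{pmatrix}zI&\sum_we_w^T\otimes F_w\\
 e_\emptyset\otimes I&\mathcal N\end{pmatrix},\qquad z\in\R .
\]
The block $\mathcal N$ is unipotent, $\norm{\mathcal N^{-1}}_\op\leq d_1^{o(1)}$, and its
Schur complement is $z-F$. If $z$ is at distance at least $d_1^{-1/10}/2$ from the
spectrum of $F$, block inversion gives
$\norm{\mathcal L_z^{-1}}_\op\leq d_1^{1/10+o(1)}$.

The self-adjoint dilation of $\mathcal L_z(X)$ has size $d_1^{1+o(1)}$ and
$\varsigma\leq C$. Its Gaussian coefficient matrices are Frobenius orthogonal, so
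$v\leq d_1^{-1/2+o(1)}$. Apply \eqref{eq:bbvh} with $t=\log d_1$. With high probability,
$s_{\min}\{\mathcal L_z(X)\}\geq d_1^{-1/9}$ for all such $z$ in
$d_1^{-1}\mathbb Z\cap[-d_1,d_1]$, and also $\norm{F(X)}_\op\leq d_1^{o(1)}$. An
eigenvalue violating the lemma would make $\mathcal L_z(X)$ singular within distance
$1/d_1$ of one of these points, which is impossible.
\end{proof}

\begin{proposition}[Bounded scaling]\label{prop:balance}
With high probability there are $g_1,g_2$, bounded and with bounded inverses, such that
$Y=(g_1\otimes g_2\otimes I)X$ is balanced. For every fixed word $w$ of even length, in
probability,
\begin{equation}
 d_1^{-1}\tr Y_w-\omega_2(w)\to0,\qquad d_a^{-1}\tr(g_a^Tg_a)-\kappa^{-1/2}\to0 .
 \label{eq:moments}
\end{equation}
\end{proposition}
\begin{proof}
Take $J=\lceil(\log d_1)^{1/2}\rceil$, so that $\norm{P-P^{[J]}}_\op=o(1/\log d_1)$. The
monomial coefficients of $P^{[J]}$ are at most $C^J$. By \eqref{eq:scaling},
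$F=P^{[J]}\sum_l\xi_lP^{[J]}\xi_l-\kappa\Gamma$ has norm $o(1/\log d_1)$. Apply
Lemma~\ref{lem:strong} to $P^{[J]}$ and $F^*F$. With high probability $P^{[J]}(X)$ has
spectrum in $[c,C]$ and $\norm{F(X)}_\op=o(1/\log d_1)$. The two diagonal blocks of
$\kappa^{-1/4}P^{[J]}(X)^{1/2}$ thus scale $X$ to an $o(1/\log d_1)$-balanced tuple. That
tuple is expanding by Lemma~\ref{lem:expand}, and Lemma~\ref{lem:correct}(ii) balances
it with matrices that tend to the identity.

For \eqref{eq:moments}, apply Lemma~\ref{lem:strong} to $P^{[J]}-P^{[J_0]}$. This allows
us to replace $J$ by a large fixed $J_0$ with arbitrarily small error. After using
cyclicity of the trace, both quantities are then normalized traces of polynomials of
fixed degree. These approach their free values by Voiculescu's theorem
\citep[Section 5.4]{agz}. It remains to use $\tau_1(\eta_w)=\omega_2(w)$ and
$\tau_a(P)=1$.
\end{proof}

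\section{Hessian bounds on a Thompson ball}
\begin{lemma}[Uniform Hessian bounds]\label{lem:hessian}
In either regime, for every $R>0$ there are $\lambda,\Lambda,c>0$ such that the set
$\cG$ of data satisfying
\begin{equation}
 \lambda\norm H^2\leq M^{-1}\norm{K_H\Theta^{1/2}x}^2\leq\Lambda\norm H^2
 \quad\text{for all $\Theta\in\cC_R$ and tangents $H$} \label{eq:hessian}
\end{equation}
has probability at least $1-2e^{-cM/S}$.
\end{lemma}
\begin{proof}
Consider the infimum and supremum of $M^{-1/2}\norm{K_H\Theta^{1/2}x}$ over
$\Theta\in\cC_R$ and $\norm H=1$. By \eqref{eq:K}, both are
$e^{R/2}\{(1+S)/M\}^{1/2}$-Lipschitz in $x$. By Gaussian concentration about the median,
it suffices to prove \eqref{eq:hessian} with high probability and then relax the
constants.

In regime (A) we use the transport identity of \citet{he}. If
$\Theta^{1/2}=\bigotimes_aG_a$, then $K_H\Theta^{1/2}=\Theta^{1/2}K_Z$ with $Z_0=H_0$ and
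$Z_a=G_a^{-1}H_aG_a$. Each $G_a$ has condition number at most $e^R$, so
Lemma~\ref{lem:gram} applies.

In regime (B) let $Y$ be as in Proposition~\ref{prop:balance}. On
$\R^{d_1}\otimes\R^{d_2}\otimes\R^m$ write $K(A,B,Z)=A^{(1)}-B^{(2)}+Z^{(3)}$. We first
show that, with high probability,
\begin{equation}
 \norm{K(A,B,Z)Y}\geq c\sqrt{d_1}\,\norm Z_F
 \quad\text{for all symmetric $A,B,Z$ with $\tr Z=0$.} \label{eq:third}
\end{equation}
Planar tensors are invariant under $O(m)$, so we may rotate the slices and assume
$Z=\operatorname{diag}(z)$. Put $E_l=AY_l-Y_lB+z_lY_l$. Subtracting a common multiple of
the identity from $A$ and $B$, we get $\norm A_F\leq C(\norm E+\sqrt{d_1}\norm z)$ from
Lemma~\ref{lem:correct}(i). For $|w|=2r$, the matrix $AY_w-Y_wA+z(w)Y_w$ telescopes into
$2r$ products, each obtained from $Y_w$ by replacing one factor $Y_l$ by $\pm E_l$. Take
the $\ell^2$ norm over $w$ and use balance:
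\[
 \Bigl\{\sum_{|w|=2r}z(w)^2\norm{Y_w}_F^2\Bigr\}^{1/2}
 \leq2\norm A_F+2r\sigma\norm E\leq C\sqrt{d_1}\norm z+Cr\norm E .
\]
By \eqref{eq:moments} and Lemma~\ref{lem:omega}(iii), the left side is at least
$[\{\beta_r-o(1)\}d_1]^{1/2}\norm z$. A large fixed $r$ gives \eqref{eq:third}.

Now let $\Theta\in\cC_R$. Then $\Theta^{1/2}X=gY$, where $g$ is a product of three
bounded factors with bounded inverses. For a tangent $H$ we have $K_H=K(A,B,Z)$ with
symmetric $A,B,Z$, $\tr B=\tr Z=0$ and
\[
 \norm H^2=\norm A_F^2/d_1+\norm B_F^2/d_2+\norm Z_F^2/m .
\]
We must show $\norm{K_HgY}^2\asymp d_1\norm H^2$. The upper bound holds because the
slices are bounded in operator norm.

For the lower bound write $K'=g^{-1}K_Hg=K(A',B',Z')$. Then
\begin{equation}
 \norm{K'^TY}^2-\norm{K'Y}^2=\ip Y{[K',K'^T]Y}. \label{eq:transpose}
\end{equation}
The commutator is a sum of three traceless one-mode operators. The first two contribute
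zero by balance. The third contributes $o(d_1)\norm Z_F^2$, by \eqref{eq:moments} for
$|w|=2$. The symmetric part of $Z'$ has squared norm at least $\tr Z'^2=\norm Z_F^2$.
Applying \eqref{eq:third} to the symmetric part of $K'$ therefore gives
\[
 \norm{K_HgY}\geq c\norm{K'Y}\geq c'\sqrt{d_1}\norm Z_F .
\]
Finally, $gY$ is expanding and $\tr B=0$, so Lemma~\ref{lem:correct}(i) gives
$\norm A_F+\norm B_F\leq C(\norm{K_HgY}+\sqrt{d_1}\norm Z_F)$. These two estimates prove
the lower bound.
\end{proof}

\section{Equivariant localization}
For $x\in\cG$, let $\theta_x$ be the unique minimizer of $f_x$ on $\cC_R$. The next lemma
is the argument of \citet[Sections 5 and 6]{he}, applied to all coordinates at once.

\begin{lemma}[Lipschitz extension]\label{lem:extension}
There is a $CM^{-1/2}$-Lipschitz map $\Psi$ from $\R^M$ to the tangents such that
$\log\theta_x=K_{\Psi(x)}$ on $\cG$ and, for $a\geq1$,
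\begin{equation}
 \E\norm{\Psi_a}_F^2\leq Cd_a^2/M,\qquad\E\norm{\Psi_a}_\op\leq C(d_a/M)^{1/2}.
 \label{eq:means}
\end{equation}
The constant may depend on $R$.
\end{lemma}
\begin{proof}
Let $x,x'\in\cG$ and $d_*=d(\theta_x,\theta_{x'})$. Strong convexity at the two
constrained minimizers shows that $f_x-f_{x'}$ increases by at least $\lambda d_*^2$
along the geodesic from $\theta_x$ to $\theta_{x'}$. At a point $\Theta$ of this geodesic,
with tangent $H$ of norm $d_*$, its derivative is
\[
 M^{-1}\ip{\Theta^{1/2}(x-x')}{K_H\Theta^{1/2}(x+x')}
 \leq2e^{R/2}(\Lambda/M)^{1/2}\norm{x-x'}\,d_* .
\]
Hence $d_*\leq CM^{-1/2}\norm{x-x'}$. Since
$\norm{\log A-\log B}_F\leq\sqrt2\,d_\FR(A,B)$ \citep[Theorem 6.1.4]{bhatia}, equation
\eqref{eq:K} shows that $\Psi$ is $CM^{-1/2}$-Lipschitz on $\cG$.

The set $\cG$ is invariant under $\prod_aO(d_a)$, and $\Psi$ is equivariant on it. Extend
$\Psi$ by Kirszbraun's theorem and average over this group. The result is an equivariant
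extension with the same Lipschitz constant. For $a\geq1$, $\E\Psi_a$ is traceless and
commutes with $O(d_a)$, so it vanishes. Every unit linear functional of $\Psi_a$ is
therefore centered and sub-Gaussian with variance proxy $C/M$. Summing over a basis gives
the first bound in \eqref{eq:means}. A $1/4$-net of the unit sphere of $\R^{d_a}$ gives
the second.
\end{proof}

Near the threshold, \eqref{eq:means} is too weak to keep $\theta_x$ away from the boundary
of $\cC_R$. We use it only for the small modes and solve for the large ones.

\begin{lemma}[The constraint is inactive]\label{lem:interior}
There is $R_0$ such that, for each fixed $R\geq R_0$, $\theta_x\in\cC_{R_0}$ with high
probability.
\end{lemma}
\begin{proof}
Let $b=2$ in regime (A) and $b=3$ in regime (B). Freeze the unit-determinant factors
$\theta_a^\circ$ of $\theta_x$ for $a\geq b$. We shall find a point $\theta'$ that
minimizes $f_x$ over the other factors without constraint and lies in $\cC_{R_0}$, with
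$R_0$ independent of $R$. Then $f_x(\theta')\leq f_x(\theta_x)$, and uniqueness on $\cC_R$
gives $\theta_x=\theta'$.

In regime (A), \eqref{eq:means} and \eqref{eq:sizes} give
$\sum_{a\geq2}\norm{\log\theta_a^\circ}_\op\to0$ in probability. Thus
$B=I_n\otimes\bigotimes_{a\geq2}\theta_a^\circ$ satisfies $\norm{B-I}_\op\to0$. In the
notation of Section 3, the optimal first factor is $(XBX^T/N)^{-1}$. Its spectrum is
controlled by \eqref{eq:wishart}.

In regime (B), \eqref{eq:means} shows that
$g_3=I_n\otimes\bigotimes_{a\geq3}(\theta_a^\circ)^{1/2}$ is within $d_1^{-1/2}$ of the
identity with high probability. Applied to the slice index of the tuple in
Proposition~\ref{prop:balance}, it gives an expanding, $Cd_1^{-1/2}$-balanced tuple. By
Lemma~\ref{lem:correct}(ii), we can change $g_1,g_2$ by $o(1)$ so that
$(g_1\otimes g_2\otimes g_3)X$ is balanced. Then
\begin{equation}
 \theta'=m\,g_1^Tg_1\otimes g_2^Tg_2\otimes\bigotimes_{a\geq3}\theta_a^\circ
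 \label{eq:partial}
\end{equation}
solves the likelihood equations of the first two modes. By geodesic convexity it is the
required minimizer.
\end{proof}

\section{Proof of the main theorem}
Fix $R=R_0+2$ and let $\cA=\cG\cap\{\norm{K_\Psi}_\op\leq R_0+1\}$. The function
$\norm{K_\Psi}_\op$ is $C(S/M)^{1/2}$-Lipschitz by \eqref{eq:K}, and its median is at most
$R_0$ by Lemma~\ref{lem:interior}. Gaussian concentration and Lemma~\ref{lem:hessian} give
$\Prob(\cA^c)\leq Ce^{-cM/S}$. On $\cA$ the point $\theta_x$ is an interior minimizer with
positive-definite Hessian. By geodesic convexity it is the unique global minimizer. Hence
\[
 \log\widehat\Theta=K_\Psi,\qquad\log\widehat\Theta_a^\circ=\sqrt{d_a}\,\Psi_a,\qquad
 \widehat h=\Psi_0\qquad\text{on }\cA .
\]

We next bound $\Psi_0$. Stationarity in the scale gives
$f_x(\widehat\Theta)=1-\widehat h$, and strong convexity gives
$0\leq f_x(I)-f_x(\widehat\Theta)\leq\norm{\nabla f_x(I)}^2/(2\lambda)$. So, on $\cA$,
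\[
 |\Psi_0|\leq\bigl|1-\norm x^2/M\bigr|+\norm{\nabla f_x(I)}^2/(2\lambda).
\]
The gradient has at most $p$ orthonormal coordinates, each centered with variance $2/M$.
Markov's inequality bounds the median of $|\Psi_0|$, and the Lipschitz property then gives
\begin{equation}
 \E|\Psi_0|\leq C(p/M+M^{-1/2}). \label{eq:mean0}
\end{equation}
Together with \eqref{eq:means} and \eqref{eq:sizes}, this yields
$\E\norm\Psi\leq C(p/M)^{1/2}$ and $\E\norm{K_\Psi}_\op\leq CS/\sqrt M$.

On $\cA$, the five errors in \eqref{eq:full}--\eqref{eq:scale} equal
\[
 (D/2)^{1/2}\norm\Psi,\quad\norm{K_\Psi}_\op,\quad(d_a/2)^{1/2}\norm{\Psi_a}_F,\quad
 d_a^{1/2}\norm{\Psi_a}_\op,\quad|\Psi_0| .
\]
Their means have just been bounded. Their Lipschitz constants are at most $CM^{-1/2}$ times
$\sqrt D$, $\sqrt S$, $\sqrt{d_a}$, $\sqrt{d_a}$ and $1$, respectively. An $L$-Lipschitz
function of $x$ exceeds its mean by $\sqrt2Lt$ with probability at most $e^{-t^2}$. This
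proves the five inequalities.

For the corollary, let $x\in\cA$, $r=(1+S)^{-1/2}$ and
$\mathcal D=f_x-f_x(\widehat\Theta)$. By \eqref{eq:K}, the $d$-ball of radius $r$ about
$\widehat\Theta$ lies in $\cC_R$. At distance $s$ from $\widehat\Theta$, convexity therefore
gives
\begin{equation}
 \norm{\nabla f_x}\geq\lambda\min(s,r),\qquad
 \tfrac12\lambda\min(s,r)^2\leq\mathcal D\leq s\norm{\nabla f_x}. \label{eq:growth}
\end{equation}
In particular $\norm{\nabla f_x}^2\geq c\min(\mathcal D,1/S)$.

Let $\mu_{ai}$ be the eigenvalues of the mode-$a$ sample covariance of the data whitened by
the current iterate. After any step the scale is optimal, so
$\norm{\nabla f_x}^2=\sum_ad_a^{-1}\sum_i(\mu_{ai}-1)^2$. Updating mode $a$ lowers $f_x$ by
\[
 \frac1{d_a}\sum_i(\mu_{ai}-1-\log\mu_{ai})
 \geq\frac1{4d_a}\min\Bigl\{\sum_i(\mu_{ai}-1)^2,1\Bigr\}.
\]
Each step after the first thus lowers $\mathcal D$ by at least $(c/k)\min(\mathcal D,1/S)$.
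In the whitened coordinates the starting point is the true covariance. The first step
optimizes the scale, so it leaves $\mathcal D$ at most $C$ plus the logarithm of the true
condition number. The iteration count now follows from \eqref{eq:growth}. This descent
argument follows \citet{franks}; the new input is the event $\cA$. By
Section~\ref{sec:reduction}, Theorem~\ref{thm:main} and Corollary~\ref{cor:ff} are proved.
\qed

\section{Information-theoretic comparison}
The first statement is a deterministic counterpart of the almost-sure thresholds of
\citet{dm} and \citet{dmw}. It shows that $1+\eps$ in \eqref{eq:threshold} cannot be replaced
by $1-\eps$, whatever the shape of the tensor.

\begin{proposition}[Necessity of the threshold]
If $M<d_1^2+d_2^2-4$, there is no $x$ for which $f_x$ has a unique minimizer.
\end{proposition}
\begin{proof}
Suppose that the minimizer is unique, and whiten by it. The normalized slices $Y$ are then
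balanced. The pairs $(A,B)$ with $AY_l=Y_lB$ for all $l$ form a real algebra of dimension at
least $d_1^2+d_2^2-M$. By \eqref{eq:transpose} with no third-mode term, it is closed under
transposition. Along the geodesic generated by a symmetric element, $f_x$ is affine and has a
minimum, so it is constant. Uniqueness forces every symmetric element to be a multiple of
$(I,I)$. Applying this to $(A^TA,B^TB)$ shows that every nonzero element is invertible. By
Frobenius' theorem on real division algebras, the dimension is at most four.
\end{proof}

\begin{proposition}[Minimax lower bounds]
Under \eqref{eq:threshold}, the minimax expected errors for the four losses in
\eqref{eq:full} and \eqref{eq:factor} are at least a universal constant times
$(p/n)^{1/2}$, $S/\sqrt M$, $d_a^{3/2}/\sqrt M$ and $d_a/\sqrt M$, respectively.
\end{proposition}
\begin{proof}
The last two bounds are Proposition 1 of \citet{he}, and they hold even when the other factors
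are known. They are proved there by Fano's inequality, so they bound the Bayes risk under
finitely supported priors on $\Theta_a^\circ$. For each metric, take the product of these
priors over the modes, with $h=0$. Revealing the other factors can only lower a Bayes risk, so
the factorwise bounds hold simultaneously under the product prior.

Rounding an estimator to $\cP$ costs at most a constant factor. For $\widetilde\Theta\in\cP$,
\[
 d_\FR(\widetilde\Theta,\Theta)^2\geq\sum_a\frac D{d_a}\,
 d_\FR(\widetilde\Theta_a^\circ,\Theta_a^\circ)^2,\qquad
 2d_\op(\widetilde\Theta,\Theta)\geq\sum_ad_\op(\widetilde\Theta_a^\circ,\Theta_a^\circ).
\]
The first inequality follows from \eqref{eq:K}. The second holds because logarithms of
condition numbers add under Kronecker products. Take expectations, using Jensen's inequality
for the Euclidean norm in the first case.
\end{proof}

Two further features of Theorem~\ref{thm:main} are unavoidable. First, the constant must
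diverge as $\eps\to0$. For $k=2$ in regime (B), equations \eqref{eq:moments} and
\eqref{eq:partial} give, in probability,
\[
 \frac1D\tr(\Theta^{-1}\widehat\Theta)-\frac M{M-d_1^2-d_2^2}\to0 .
\]
Second, the scale of the MLE is biased. Optimizing only the first mode shows that
$\widehat h-h\geq-d_1^{-1}\log\det(XX^T/N)$, in the notation of Section 3. By Bartlett's
decomposition and Jensen's inequality, the right side has mean at least $d_1^2/(4M)$. This can
far exceed the error of a small factor, which is why \eqref{eq:factor} is stated for
unit-determinant factors.

\section{Discussion}
Theorem~\ref{thm:main} and Corollary~\ref{cor:ff} answer both questions left in the discussion
of \citet{he}: the sample threshold does not depend on $k$, and flip-flop converges linearly
throughout the range. They also show that the MLE attains the minimax rates as soon as the
sample size exceeds, by any fixed proportion, what uniqueness requires. Because we argue along
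subsequences, the dependence of our constants on $\eps$ is not explicit. We have not treated the
critical window $nD=\{1+o(1)\}(d_1^2+d_2^2)$.

\end{document}
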